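\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem*{remark}{Remark}
\newtheorem*{conventions}{Conventions}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sB}{\mathcal B}
\newcommand{\sC}{\mathcal C}
\newcommand{\sF}{\mathcal F}
\newcommand{\sL}{\mathcal L}
\newcommand{\sS}{\mathcal S}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\Ex}{\mathsf E}
\newcommand{\dtv}{d_{\rm TV}}
\newcommand{\tA}{\widetilde A}
\newcommand{\tQ}{\widetilde Q}

\title{Part Sizes in Locally Restricted Compositions\\
without Freeness or Recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
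Bender, Canfield and Gao found, to within $o(1)$, the expected largest part,
the expected number of distinct parts and the probability of being gap free
for locally restricted compositions that are recurrent and asymptotically
free. We remove both hypotheses. In every locally restricted class of
exponential growth, the set of part sizes is within total variation distance
$O(\log^2n/n)$ of that of an explicit mixed compound Poisson model, and this
rate is best possible. For a family of classes containing the asymptotically
free ones, we obtain independent Poisson variables at the optimal rate
$\log n/n$, and two-term formulas with error $O(1/n)$. We also determine
exactly which recurrent classes satisfy the earlier formulas.
\end{abstract}

\section{Introduction}

A class of compositions is locally restricted if membership can be tested by
inspecting a bounded number of consecutive parts at a time. Bender, Canfield
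and Gao~\cite{BCG} studied the large parts in such classes under two
hypotheses. The class must be \emph{recurrent}: whatever occurs away from the
ends can always occur again. It must also be \emph{asymptotically free}:
surroundings that admit infinitely many values of a part admit all large
values, and such surroundings exist. With $r$ the radius of convergence of the
generating function, they proved the following.
\begin{itemize}
\item[(a)] The expected number of parts $j$ in a random composition of $n$ is
asymptotic to $\mu_jn$, where $\mu_j\sim Cr^j$ for some $C>0$.
\item[(b)] The multiplicities of the large parts are asymptotically
independent Poisson variables.
\item[(c)] There are formulas with error $o(1)$, involving $C$ and $r$, for
the largest part, the distinct parts and gap-freeness.
\end{itemize}
They asked for extensions to other classes. Theorem~\ref{thm:main} covers
every class with $r<1$ and supplies error terms. Theorem~\ref{thm:iff} says
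when the formulas in (c) remain true, Theorem~\ref{thm:sharp} shows that our
rates are optimal, and Theorem~\ref{thm:order} gives closed formulas when the
restrictions are order patterns. We begin with the objects that replace $C$
in general.

\begin{definition}[Local restrictions {\cite{BC2,BCG}}]
Write $|\bc|$ for the sum of the parts of $\bc=c_1\cdots c_s$, and put $c_i=0$
for $i<1$ and $i>s$. A \emph{local restriction function} of modulus $m$ and
span $p$ is a map $\phi:(\Z/m\Z)\times\N_0^{p+1}\to\{0,1\}$ with
$\phi(i;0,\dots,0)=1$. The class $\sC_\phi$ consists of the $\bc$ with
$\phi(i;c_i,\dots,c_{i-p})=1$ for all $i\in\Z$. A \emph{locally restricted
class} is a union $\sC=\bigcup_{\phi\in\Phi}\sC_\phi$ with $\Phi$ finite. We
may take $m$ and $p$ to be common to all $\phi\in\Phi$.
\end{definition}

\begin{definition}[Roots and blocks]
The \emph{state} of an initial segment $c_1\cdots c_i$ of a member of $\sC$
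consists of $i\bmod m$, the word $c_{i-p+1}\cdots c_i$, and the set of
$\phi\in\Phi$ not violated at any index up to $i$. Appending one part leads
from a state to a state, so the states form a digraph with arcs labeled by
parts.

A strong component is \emph{dominant} if the generating function, by sum of
parts, of the closed walks at one (equivalently, each) of its states diverges
at $r$. Choose one state, the \emph{root}, in each dominant component. A
\emph{loop} at $v$ is the composition read along a walk from $v$ to its first
return to $v$. The loops at a root $v$ are its \emph{blocks} and form the set
$\sB_v$. Put
\[
\sigma_v=\sum_{\bb\in\sB_v}|\bb|r^{|\bb|},\qquad
w_v(\bb)=r^{|\bb|}/\sigma_v,\qquad
d_v=\gcd\{|\bb|:\bb\in\sB_v\}.
\]
A part is \emph{recurrent} if it occurs in a block, and $\nu\le\infty$ is the
number of positive integers that are not recurrent.
\end{definition}

\noindent
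A state determines which continuations give members of $\sC$.
Lemma~\ref{lem:structure} shows that the set of roots is finite and nonempty,
and that the sums in our definitions converge.

\begin{definition}[Frames]
A \emph{frame} is a member of $\sC$ whose walk visits no root twice. If the
frame $\ba$ visits at least one root, let $d(\ba)$ be the gcd of the $d_v$
over these roots, and say that $\ba$ \emph{fits} $n$ if $d(\ba)$ divides
$n-|\ba|$. Call $n$ \emph{admissible} if some frame fits it.
\end{definition}

\noindent
A walk never returns to a component it has left. Hence each member of $\sC$
arises in exactly one way by taking a frame and inserting a sequence of blocks
at each of its roots. The admissible $n$ form a union of residue classes, and
every $n$ is admissible if some $d_v=1$. If $n$ is not admissible, then all
compositions of $n$ are frames, and their number is exponentially smaller than
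$r^{-n}$.

\begin{definition}[The model]\label{def:model}
For admissible $n$, let $h$ be the largest number of roots in a frame that
fits $n$. Choose a fitting frame $\ba$ with $h$ roots $v_1,\dots,v_h$, with
probability proportional to
$d(\ba)r^{|\ba|}/(\sigma_{v_1}\cdots\sigma_{v_h})$. Independently choose
$(U_1,\dots,U_h)$ uniformly from the simplex $U_i\ge0$, $\sum U_i=1$. Given
these, take independently, for each $i$ and each $\bb\in\sB_{v_i}$, a Poisson
number of copies of $\bb$ with mean $nU_iw_{v_i}(\bb)$. The \emph{model} is
the multiset of all parts in the frame and in these copies.
\end{definition}

\begin{definition}[Homogeneous and accessible classes]
The class is \emph{homogeneous} if no composition visits two different roots
and the roots can be (and are) chosen to have the same blocks. We then drop
the subscript $v$ and put
\[
\mu_j=\sum_{\bb\in\sB}w(\bb)\,\#\{i:b_i=j\},\qquad
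\tau_j=\sum_{\max\bb\ge j}w(\bb).
\]
A homogeneous class is \emph{accessible} if, for some $L$, every recurrent
part $j$ lies in a block with sum at most $j+L$.
\end{definition}

\noindent
By Lemma~\ref{lem:structure}, recurrent classes $\sC_\phi$ are homogeneous, as
are the finite unions of similar ones considered in~\cite{BCG}, and $\mu_j$
has the same meaning as in (a) above. Together with (a), that lemma shows that
\emph{every asymptotically free class is accessible and has $\nu<\infty$}.

\begin{conventions}
The following are in force throughout.
\begin{itemize}
\item We assume $r<1$. Logarithms have base $1/r$, except for $\ln$. We write
$a\wedge b=\min(a,b)$ and $\vartheta F(t)=tF'(t)$.
\item A random composition is uniform among the members of $\sC$ with sum $n$,
where $n\to\infty$ through admissible values. The integer $k\ge1$ is fixed.
Implied constants, and the positive constants $K$ and $c$, may depend on the
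class and on $k$.
\item $\zeta_S$ and $Z_S$ are the numbers of parts lying in $S\subseteq\N$ in
the random composition and in the model, and $\zeta_j=\zeta_{\{j\}}$.
\item As in~\cite{BCG}, $M_n$ is the largest part, $D_n$ is the number of
distinct recurrent parts, $D_n(k)$ is the number of these with multiplicity
$k$, and $m_n(k)=\Ex(D_n(k)/D_n)$, with $0/0=0$. The probability that the
largest part has multiplicity $k$ is $g_n(k)$.
\item A composition is \emph{gap free} if it contains every recurrent part
below its largest part. This has probability $q_n$, and $q_n(j)$ is the
probability that in addition $M_n=j$.
\end{itemize}
\end{conventions}

\begin{theorem}[Main theorem]\label{thm:main}
Let $\sC$ be any locally restricted class with $r<1$. The following estimates
are uniform in $\sS$ and $j$.
\begin{itemize}
\item[(a)] For every family $\sS$ of pairwise disjoint subsets of $\N$,
\[
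\dtv\bigl((\zeta_S\wedge k)_{S\in\sS},\,(Z_S\wedge k)_{S\in\sS}\bigr)
=O\Bigl(\min(|\sS|,\log n)\,\frac{\log n}{n}\Bigr).
\]
\item[(b)] Each of $\Ex M_n$, $\Ex D_n$, $\Ex D_n(k)$, $m_n(k)$, $g_n(k)$,
$q_n(j)$ and $q_n$ differs from its value in the model by $O(\log^2n/n)$. If
$\sC$ is homogeneous and $\alpha_j=1-O(r^j)$ is the probability that all parts
of the frame in the model are less than $j$, then
\[
\Pr(M_n<j)=\alpha_je^{-n\tau_j}+O\Bigl(\frac{\log n}n\Bigr),\qquad
\Ex M_n=\sum_{j\ge1}(1-\alpha_je^{-n\tau_j})+O\Bigl(\frac{\log^2n}n\Bigr).
\]
\item[(c)] Suppose that $\sC$ is accessible and $\nu<\infty$. Let $\xi_j(t)$ be
independent Poisson variables with means $t\mu_j$. Then, with $j$ running over
the recurrent parts,
\[
\dtv\bigl((\zeta_j\wedge k)_j,\,(\xi_j(n)\wedge k)_j\bigr)=O(\log n/n).
\]
Each of the seven quantities in (b) equals
\[
F(n)-\frac{\log n}{n}\,\vartheta^2F(n)+O(1/n),
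\]
where $F(t)$ is its value for the multiset having $\xi_j(t)$ parts $j$ for
each $j$. Moreover $\vartheta^2F(n)=O(1)$.
\item[(d)] Suppose that $\sC$ is homogeneous and $\mu_j=Cr^j+O(r^{2j})$ with
$C>0$. Let $\gamma$ be Euler's constant, $y=Cn$, $x=y/(1-r)$, and
\begin{gather*}
P_k(t)=\log e\sum_{l\ne0}\Gamma(k+2\pi il\log e)\,e^{-2\pi il\log t},\\
G_j(t)=\exp\Bigl(\frac{-tr^{j+1}}{1-r}\Bigr)
\prod_{-\infty<i\le j}(1-e^{-tr^i}),\qquad G=\sum_{j\in\Z}G_j.
\end{gather*}
Write $f^*=f-\frac{\log n}n\vartheta^2f$. Then, with error $O(1/n)$ in each
case,
\begin{align*}
\Ex M_n&\approx\log x+\gamma\log e-\tfrac12-P_0^*(x),&
g_n(k)&\approx(1-r)^k\Bigl(\frac{\log e}k+\frac{P_k^*(x)}{k!}\Bigr),\\
\Ex D_n+\nu&\approx\log y+\gamma\log e-\tfrac12-P_0^*(y),&
\Ex D_n(k)&\approx\frac{\log e}k+\frac{P_k^*(y)}{k!},\\
q_n(j)&\approx G_j^*(y),& q_n&\approx G^*(y).
\end{align*}
\end{itemize}
\end{theorem}

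\noindent
The function $\vartheta^2P_k=k^2P_k-(2k+1)P_{k+1}+P_{k+2}$ is not identically
zero, because $\Gamma$ has no zeros. Dropping the stars in (d) gives the
formulas of~\cite{BCG}, with the sign of $P_0$ corrected as in~\cite{BG16}.

\begin{theorem}[When the classical formulas hold]\label{thm:iff}
For a homogeneous class and a constant $C>0$, the following are equivalent.
\begin{itemize}
\item[(i)] $\mu_j\sim Cr^j$.
\item[(ii)] The formula for $\Ex M_n$ in Theorem~\ref{thm:main}(d) holds with
error $o(1)$.
\item[(iii)] All six formulas in Theorem~\ref{thm:main}(d) hold with error
$o(1)$.
\end{itemize}
\end{theorem}

Call a random multiset \emph{compound Poisson} if it consists of the parts in
independent Poisson numbers of copies of the various compositions. The means
are arbitrary, have finite sum, and may depend on $n$.

\begin{theorem}[Optimality]\label{thm:sharp}
In (a) and (b), let $k=1$, and let the $Z_S$ come either from the model or from
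any compound Poisson multiset whatever.
\begin{itemize}
\item[(a)] For every class in Theorem~\ref{thm:main}(c) and all large $n$, the
distance in Theorem~\ref{thm:main}(a) is at least $c\log n/n$ when
$\sS=\{\{j\},\{j+1\}\}$ and $j=\lfloor\log n\rfloor$.
\item[(b)] Let $\sC$ consist of the compositions of even length in which every
$c_{2i-1}+c_{2i}$ is a power of $2$, and let $\sS$ consist of all singletons.
Then the distance is at least $c\log^2n/n$ for infinitely many $n$.
\item[(c)] For compositions into powers of $2$, $\Ex M_n$ exceeds its value in
the model by at least $c\log^2n/n$ for infinitely many $n$.
\end{itemize}
\end{theorem}

\begin{theorem}[Order patterns]\label{thm:order}
Let $\sC$ be homogeneous with infinitely many recurrent parts. Suppose that
each $\phi(i;x_0,\dots,x_p)$ depends only on $i$ and the relative order of
$0,x_0,\dots,x_p$. Then $\nu<\infty$, and there are $\kappa\in\N$ and $C>0$
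such that, over the recurrent $j$,
\[
\dtv\bigl((\zeta_j\wedge k)_j,\,(\kappa\xi_j\wedge k)_j\bigr)
=O(n^{-1/\kappa}\log^4n),
\]
where the $\xi_j$ are independent Poisson variables with means
$Cnr^{\kappa j}$. The formulas of Theorem~\ref{thm:main}(d) hold with error
$O(n^{-1/\kappa}\log^5n)$ after replacing $r$ by $r^\kappa$, also in the base
of the logarithms, and $g_n(k)$, $D_n(k)$ by $g_n(\kappa k)$, $D_n(\kappa k)$.
\end{theorem}

\section{Discussion and Examples}

\begin{remark}[Some previous results]
For unrestricted and Carlitz compositions, explicit generating functions or
geometric samples allow the statistics to be treated one at a time, often with
explicit error terms. See Knopfmacher and Prodinger~\cite{KP} for the largest
part, Goh and Hitczenko~\cite{GH} for distinct parts, and Hitczenko and
Knopfmacher~\cite{HK} for gap-freeness. Gourdon~\cite{Go} treats the largest
component in supercritical sequences. Pittel~\cite{Pi} obtains rates for the
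largest parts of Carlitz compositions and column-convex animals through
Markov chains.

For general restrictions, the closest work after~\cite{BCG} is that of Bender
and Gao~\cite{BG14,BG16}. In~\cite{BG16} the parts may be general structures,
and the Poisson law is proved for an asymptotically free set of them. Strong
connectivity and freeness are still assumed, and the errors are $o(1)$.
Van Vuren and Sanders~\cite{VS} give Poisson bounds for a conditioned finite
Markov chain over a fixed time horizon. In our setting the conditioning is on
the sum of the parts, and this produces the term of order $\log n/n$.

Our tools have the following sources. Cutting a chain at its returns to a state
is a classical route to compound Poisson limits~\cite{Ro,Er}, and
Lemma~\ref{lem:structure} is a form of the geometric recurrence studied by
Vere-Jones~\cite{VJ}. Lemma~\ref{lem:renewal} carries out the perturbation of
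a dominant pole, as in~\cite{Kn,Go}, inside a convolution algebra, as in the
operator method of Le Cam~\cite{LC} and Deheuvels and Pfeifer~\cite{DP}.
Lemma~\ref{lem:smooth} adapts an idea that O'Donnell and Servedio~\cite{OS}
used for decision trees.

We prove nothing when $r=1$. That case includes integer partitions, whose
largest part is not even logarithmic.
\end{remark}

\begin{example}[The standard classes]
Suppose that $\sC$ is asymptotically free and that, for some $t$, no
$\phi\in\Phi$ changes value when an entry exceeding all the others by more than
$t$ is increased. This covers unrestricted, Carlitz and alternating
compositions. For large $j$, raising a marked $j$ to $j+1$ is a bijection
between marked blocks whose other parts are all less than $j-t$. The remaining
marked blocks have weight $O(r^{2j})$ by Lemma~\ref{lem:structure}(b). Hence
$\mu_{j+1}r^{-j-1}-\mu_jr^{-j}=O(r^j)$, and Theorem~\ref{thm:main}(d) applies.

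For unrestricted compositions $r=1/2$. Put $z_j=\exp(-t2^{-j})$ and
$a_j=(1-z_j)\prod_{i\le j}(1-z_i)$. Since $z_{j-1}=z_j^2$, we have
$a_{j-1}-a_j=2G_j(t)$, and so $G\equiv1/2$. Thus the limit found in~\cite{HK}
holds in the form $q_n=\frac12+O(1/n)$.
\end{example}

\begin{example}[Why (c) uses the exact densities]
Let $f$ be increasing, and forbid a part $a\ge2$ to be followed by a part $j$
with $a<j\le f(a)$. This class is asymptotically free. Take the state with last
part $1$ as the root. If a marked $j\ge2$ occurs in a block, it can be replaced
by every sufficiently large part, so $\mu_j\le Cr^j$. For $j=f(a)>a$ the block
$a\,j\,1$ is missing, so $\mu_j\le(C-r^{a+1}/\sigma)r^j$. By
Theorem~\ref{thm:main}(c), at $n=\lfloor r^{-f(a)}\rfloor$ the classical formula
overestimates $\Ex M_n$ by at least $cr^a-O(\log n/n)$. Here $f$ may grow
arbitrarily fast, while $1/2\le r<0.62$. So no rate can replace the $o(1)$
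in~\cite{BCG} for all asymptotically free classes.
\end{example}

\begin{example}[The classical formulas without freeness]
Forbid $1\,2\,j$ for odd $j\ge3$, and $2\,1\,j$ for even $j\ge4$. The class is
homogeneous and is not asymptotically free. Raise a marked $j\ge3$ to $j+1$,
interchanging the two preceding parts if they are $1\,2$ or $2\,1$. This
bijection shows that $\mu_{j+1}=r\mu_j$, so Theorem~\ref{thm:main}(d) applies.
\end{example}

\begin{example}[Compositions without peaks]
Forbid $c_{i-1}<c_i>c_{i+1}$. A large maximum of a block must occur at least
twice, and twice is possible. Theorem~\ref{thm:order} applies with $\kappa=2$.
Large parts come in equal pairs, and $\Ex M_n=\frac12\log n+O(1)$.
\end{example}

\begin{example}[Bounded differences]
Require $-b\le c_{i+1}-c_i\le a$ for adjacent parts, where $a,b\ge1$. The
largest part has order $\sqrt{\log n}$ by~\cite{BC1}, and such classes serve as
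counterexamples in~\cite{BCG}. Take last part $1$ as the root. If a block has
$c_i\ge j$, then $c_{i-s}\ge j-sa$ and $c_{i+s}\ge j-sb$. Mark the $O(j)$ parts
for which these bounds exceed $1$. Lemma~\ref{lem:structure}(b) then gives the
upper bound in
\[
\tau_j=r^{(1/a+1/b)j^2/2+O(j)},
\]
and the steepest ascent and descent give the lower bound. By
Theorem~\ref{thm:main}(b), $M_n=\sqrt{2ab\log n/(a+b)}+O(1)$, both in mean and
with probability tending to $1$.
\end{example}

\begin{example}[A nonrecurrent class]
Let $\sC$ consist of a string of 2's and 3's followed by a string of parts of
size at least $5$. If $r^2+r^3=1$, then also $r^5/(1-r)=1$. So both components
are dominant and $h=2$. Compute $\tau_j\asymp r^j$ at the second root.
Integrating over $U_2$ in Theorem~\ref{thm:main}(a) gives, for $j\ge5$,
\[
\Pr(M_n<j)=\frac{1-e^{-n\tau_j}}{n\tau_j}+O\Bigl(\frac{\log n}n\Bigr).
\]
The usual double exponential law fails here.
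\end{example}

\section{Statement of Lemmas}

The proofs rest on five lemmas. The first contains all that we need to know
about the restrictions.

\begin{lemma}[Structure]\label{lem:structure}
Let $\sC$ be locally restricted with $r<1$.
\begin{itemize}
\item[(a)] The set of roots is finite and nonempty, and
$\sum_{\bb\in\sB_v}r^{|\bb|}=1$ for each root $v$.
\item[(b)] There are $\rho\in(r,1)$ and $K$ such that, for $0<x\le\rho$,
$s\ge0$ and all $j_1,\dots,j_s$,
\[
\sum x^{|\bc|}\le K^{s+1}x^{j_1+\cdots+j_s}.
\]
The sum is over all frames and blocks $\bc$ with $s$ marked parts whose sizes,
in order, are $j_1,\dots,j_s$.
\item[(c)] If the $\phi\in\Phi$ are recurrent and similar in the sense
of~\cite{BCG}, then $\sC$ is homogeneous.
\item[(d)] If $\sC$ is homogeneous, then $\Ex\zeta_j/n\to\mu_j$. It is
accessible with $\nu<\infty$ if and only if $\liminf\mu_jr^{-j}>0$.
\end{itemize}
\end{lemma}

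\begin{definition}[The algebra of profiles]
Fix $k$ and a nonempty family $\sS$ of disjoint nonempty sets. The
\emph{profile} of a finite multiset records, for each $S\in\sS$, the number of
its elements in $S$, truncated at $k$. Profiles form a commutative monoid under
truncated addition. The summable complex functions on it, with convolution and
the $\ell^1$ norm, form a commutative Banach algebra. Let $[\bc]$ be the point
mass at the profile of $\bc$.
\end{definition}

\noindent
The law of a random profile is an element of norm $1$. Independent union of
multisets corresponds to multiplication, and $\dtv$ is half the norm of the
difference. From now on $O$-terms refer to this norm, and \emph{their constants
do not depend on $\sS$}. Put
\[
\ell=\ell(t)=\ln(e+t),\qquad J=J(t)=\min(|\sS|,\ell(t)).
\]

\begin{definition}[Block systems]
A \emph{block system} is a set $\sB$ of nonempty compositions such that
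$\sum r^{|\bb|}=1$, $\sum\rho^{|\bb|}<\infty$ for some $\rho>r$, and
$\sum_{\bb\ni j}r^{|\bb|}=O(r^j)$. Define $\sigma$, $w$ and $d$ as before, and
put
\begin{gather*}
A_i=\sum_\bb w(\bb)|\bb|^i([\bb]-1),\qquad
\beta=\tfrac12\sum_\bb w(\bb)|\bb|^2,\qquad Q_t=e^{tA_0},\\
\Psi_t=(\beta+\beta tA_0-tA_1)Q_t,\qquad
V_n=r^n\sum[\bb_1]\cdots[\bb_s],
\end{gather*}
where the last sum is over all finite sequences of blocks with total sum $n$.
\end{definition}

\noindent
Each $\sB_v$ is a block system by Lemma~\ref{lem:structure}. The element $Q_t$
is the law of the profile of independent Poisson numbers of blocks with means
$tw(\bb)$. Note that
\begin{equation}\label{eq:psiprime}
\Psi_t'=(2\beta A_0-A_1+\beta tA_0^2-tA_0A_1)Q_t .
\end{equation}
If $\theta_S$ is the sum of $w(\bb)$ over the blocks meeting $S$, then
$\theta_S=O(r^{\min S})$. The numbers $\min S$, $S\in\sS$, are distinct.

\begin{lemma}[Smoothing]\label{lem:smooth}
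For $t\ge0$ we have $A_0Q_t=O(\sqrt J/(1+t))$ and
$A_1Q_t=O(\ell\sqrt J/(1+t))$. Consequently
\[
\Psi_t=O(\ell\sqrt J),\qquad \Psi_t'=O(\ell J/(1+t)),\qquad
\Psi_t''=O((1+t)^{-3/2}),
\]
and $\Psi_t'$ is $Q_{t/2}$ times an element of bounded norm.
\end{lemma}

\begin{lemma}[One root]\label{lem:renewal}
For all $n\ge0$ divisible by $d$,
\[
(\sigma/d)V_n=Q_n+\Psi_n'+O((1+n)^{-3/2}).
\]
\end{lemma}

\begin{lemma}[Several roots]\label{lem:several}
Given $h$ block systems, let
\[
W_n=\sum_{n_1+\cdots+n_h=n}V^{(1)}_{n_1}\cdots V^{(h)}_{n_h},\qquad
\overline Q_t=\Ex\bigl(Q^{(1)}_{tU_1}\cdots Q^{(h)}_{tU_h}\bigr),
\]
with $U$ uniform on the simplex. Then $\overline Q_t'=O(\sqrt J/t)$. For $n\ge1$
divisible by $g=\gcd(d_1,\dots,d_h)$,
\[
W_n=\frac{g\,n^{h-1}}{(h-1)!\,\sigma_1\cdots\sigma_h}
\Bigl(\overline Q_n+O\bigl(\ell(n)J(n)/n\bigr)\Bigr).
\]
\end{lemma}

\begin{lemma}[Accessible classes]\label{lem:access}
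Let $\sC$ be accessible, and let the sets in $\sS$ consist of recurrent parts.
For recurrent $j$, let $\lambda_j>0$ satisfy $\lambda_j=\mu_j+O(r^{2j})$. Put
\[
\tA=\sum_j\lambda_j([j]-1),\quad \tQ_t=e^{t\tA},\quad
\omega_j=r^{|j-\log n|/2},\quad \omega=\sum_{S\in\sS}\omega_{\min S}=O(1).
\]
The profile of a random composition of $n$ has law
\[
\sL_n=\tQ_n-\frac{\log n}n\,\vartheta^2\tQ_n+O(\omega/n+n^{-3/2}),
\]
and $\vartheta^2\tQ_n=O(\omega)$. The profile of the model has law
$\tQ_n+O(\omega/n)$.
\end{lemma}

\section{Proof of Lemma~\ref{lem:structure}}

Let $\Lambda_v(x)$ be the generating function of the loops at a state $v$. Any
sequence of loops can be inserted into a fixed composition that visits $v$.
Hence $\Lambda_v(x)<1$ for $x<r$, and $\Lambda_v(r)\le1$. The component of $v$
is dominant exactly when $\Lambda_v(r)=1$.

Say that a walk \emph{avoids} a set if none of its interior states lies in the
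set. Fix $R\in(r,1)$, and choose $P$ with $pR^{P+1}(1-R)^{-p}\le\frac12$. Let
$\sF$ be the finite set of states whose recorded parts are all at most $P$. A
walk from a given state is determined by its labels. If it avoids $\sF$, these
form a sequence of $p$-tuples, each containing a part greater than $P$,
followed by at most $p$ parts. So the generating function of such walks is
bounded at $R$, uniformly in the initial state. In particular every dominant
component meets $\sF$, and there are finitely many roots. Add them to $\sF$.

Let $\sF'$ be the set of nonroots in $\sF$. For $u,u'\in\sF'$, let
$T(x)_{uu'}$ count the nonempty walks from $u$ to $u'$ that avoid $\sF$. The
loops at $u$ that avoid the roots have total weight less than $1$ at $r$.
Indeed, either $\Lambda_u(r)<1$, or some loop at $u$ passes through a root.
Thus $\sum_i(T(r)^i)_{uu}<\infty$ for every $u$, so the finite nonnegative
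matrix $T(r)$ has spectral radius less than $1$. By continuity so does
$T(\rho)$ for some $\rho\in(r,R)$. Cut a walk that avoids the roots at its
visits to $\sF'$. This shows that the generating function of such walks is
bounded at $\rho$, uniformly in the initial state. Since the generating
function of $\sC$ diverges at $\rho$, a root exists. This proves (a).

Deleting $s$ marked parts from a frame or block leaves $s+1$ walks. Each is a
concatenation of a bounded number of walks that avoid the roots, and its
initial state is determined by what precedes it. This proves (b).

For (c), consider the windows $c_{i-p}\cdots c_i$, together with $i\bmod m$,
that occur in members of $\sC_\phi$ with at least $p$ further parts on each
side. Regard each as an arc from its first $p$ parts to its last $p$ parts,
with their residues. Call the resulting digraph $H_\phi$. Recurrence implies
that $H_\phi$ is strongly connected,\footnote{The definition in~\cite{BCG} asks
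only that each interior word be recurrent at some residue. It is then recurrent
at its own. Let $\mathcal R$ be the set of pairs (word, residue at which it is
recurrent). Continue the given occurrence so as to include, for each shift of
residues that does not preserve $\mathcal R$, a member of $\mathcal R$ that the
shift moves outside $\mathcal R$. The long word so formed is recurrent after
some shift, and that shift must preserve $\mathcal R$.}
and similarity implies that the $H_\phi$ differ only by shifts of the residues.

Let $v$ lie in a dominant component $H$, and let $\bc\in\sC_\phi$ visit $v$.
The set of unviolated functions is constant on $H$, and closed walks at $v$ may
be inserted repeatedly into $\bc$. So forgetting that set embeds $H$ in
$H_\phi$. The loops at $v$ in $H_\phi$ may also be inserted into $\bc$, so they
have weight at most $1$ at $r$. Those in $H$ already have weight $1$, and
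therefore the embedding is onto. Thus all dominant components are isomorphic as
labeled digraphs, and we may choose corresponding roots. Suppose that $\bc$
visits a root $v'$ after $v$. Inserting loops at $v$ and $v'$ shows that the
walk between them lies in $H_\phi$, and hence in $H$. So $v'\in H$, which
proves (c).

For (d), put $u_s=\|V_s\|\le1$. By the renewal theorem, $u_s\to d/\sigma$
through multiples of $d$. There are $r^{|\ba|-n}u_{n-|\ba|}$ compositions of
$n$ with a given fitting frame $\ba$. The block $\bb$ occurs in them
$r^{|\ba|+|\bb|-n}\sum_su_su_{n-|\ba|-|\bb|-s}$ times in all. The ratio is
asymptotic to $nw(\bb)$, so (b) and dominated convergence give
$\Ex\zeta_j/n\to\mu_j$. Accessibility gives $\mu_j\ge r^{j+L}/\sigma$ for
recurrent $j$. Conversely, by (b) at $x=\rho$, the blocks with sum greater than
$j+L$ contribute $O((r/\rho)^Lr^j)$ to $\mu_j$. If $\mu_j\ge cr^j$ and $L$ is
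large, some other block must contain $j$. \qed

\section{Proofs of Lemmas~\ref{lem:smooth} and~\ref{lem:renewal}}

\begin{proof}[Proof of Lemma~\ref{lem:smooth}]
We may assume $t\ge1$. Let copies of each $\bb$ arrive at rate $w(\bb)$, and let
$X_s$ be the profile of the arrivals up to time $s$. For a real function $f$ on
profiles with $|f|\le1$, put
\[
f_s(z)=\Ex f(z+X_{t-s}),\qquad \Delta_{s,\bb}=f_s(X_s+\bb)-f_s(X_s).
\]
Then $\Ex\Delta_{s,\bb}=\langle f,([\bb]-1)Q_t\rangle$ for every $s\le t$. The
total arrival rate is finite, and differentiation gives
$\frac d{ds}\Ex f_s(X_s)^2=\sum_\bb w(\bb)\Ex\Delta_{s,\bb}^2$. Hence
\[
\int_0^t\sum_\bb w(\bb)\,\Ex\Delta_{s,\bb}^2\,ds\le1 .
\]
Now $\Delta_{s,\bb}=0$ unless $X_s+\bb\ne X_s$. The integral
$\int_0^t\sum_\bb w(\bb)\Pr(X_s+\bb\ne X_s)\,ds$ is the expected number of
changes of the profile. Each coordinate changes at most $k$ times, so this is
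at most $k\sum_S\min(1,t\theta_S)=O(J)$. By the Cauchy--Schwarz inequality,
\[
t\sum_\bb w(\bb)\,\bigl|\langle f,([\bb]-1)Q_t\rangle\bigr|=O(\sqrt J).
\]
Taking the supremum over $f$ bounds $A_0Q_t$. It also bounds the contribution
to $A_1Q_t$ of the blocks with $|\bb|\le K\ell$. For large $K$ the other blocks
contribute $O(1/t)$. The remaining claims follow by splitting $Q_t$, as in
$A_0A_1Q_t=(A_0Q_{t/4})(A_1Q_{t/4})Q_{t/2}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:renewal}]
We may assume that $n$ is large.

\smallskip\noindent\textbf{Removing the common sets.}
Call $S\in\sS$ \emph{common} if $\theta_S>n^{-9/10}$. There are $O(\ln n)$
common sets. Let $I$ be the point mass at the profile that equals $k$ on the
common sets and $0$ elsewhere. Then $I^2=I$.

Draw blocks independently with probabilities $r^{|\bb|}$. Then $V_n$ is the law
of the profile at the moment the total equals $n$, restricted to the event that
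there is such a moment. Except with exponentially small probability, the first
$\lfloor n/(2\sigma)\rfloor$ blocks have total at most $n$. Except with
probability $O(n^{-3})$, every common set is met by at least $k$ of them. So
$V_n-IV_n=O(n^{-3})$. Likewise $Q_n-IQ_n=O(n^{-3})$, and then
$\Psi_n'-I\Psi_n'=O(n^{-2})$ by~\eqref{eq:psiprime}. We may therefore multiply
everything by $I$ and work in the algebra of multiples of $I$, whose unit we
again write as $1$.

In this algebra $[\bb]=1$ unless $\bb$ meets a member of $\sS$ that is not
common. Such blocks have total weight
$\sum_j\min(n^{-9/10},O(r^j))=O(n^{-9/10}\ln n)$. Put $\eta=n^{-7/8}$. By
H\"older's inequality and the convergence of $\sum\rho^{|\bb|}$, for a small
fixed $\delta>0$,
\begin{equation}\label{eq:small}
\sum_\bb w(\bb)e^{4\delta|\bb|}\,\bigl\|[\bb]-1\bigr\|=O(\eta).
\end{equation}
In particular $A_0$, $A_1$ and $A_2$ are $O(\eta)$.

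\smallskip\noindent\textbf{Locating the pole.}
Since $\sum w(\bb)|\bb|=1$, the equation
$\sum r^{|\bb|}[\bb]e^{-|\bb|\Theta}=1$ is equivalent to
\[
\Theta=A_0-A_1\Theta+\sum_\bb w(\bb)[\bb]
\bigl(e^{-|\bb|\Theta}-1+|\bb|\Theta\bigr).
\]
For a suitable $K$, the right side maps the ball $\|\Theta\|\le K\eta$ into
itself with Lipschitz constant $O(\eta)$. So there is a solution in this ball.
The last sum is $\beta\Theta^2+O(\eta^3)$, and hence
\begin{equation}\label{eq:Theta}
\Theta=A_0-A_0A_1+\beta A_0^2+O(\eta^3).
\end{equation}

\smallskip\noindent\textbf{Extracting the coefficient.}
Let $Y=e^{-d\Theta}$ and $B(z)=\sum r^{|\bb|}[\bb]z^{|\bb|/d}$. Since $B(Y)=1$,
\[
1-B(z)=(1-zY^{-1})R(z),\qquad
R(z)=\sum_\bb r^{|\bb|}[\bb]\sum_{0\le i<|\bb|/d}z^iY^{|\bb|/d-i}.
\]
By~\eqref{eq:small}, $R(z)=R_0(z)+O(\eta)$ on $|z|\le e^\delta$, where $R_0$ is
the scalar function $(1-\sum r^{|\bb|}z^{|\bb|/d})/(1-z)$. The exponents
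$|\bb|/d$ have gcd $1$ and $R_0(1)=\sigma/d$, so $R_0$ has no zero in
$|z|\le1$. After decreasing $\delta$, it has none in $|z|\le e^\delta$.
Therefore $R(z)^{-1}=\sum a_iz^i$ with $a_i=O(e^{-\delta i})$. As $V_n$ is the
coefficient of $z^{n/d}$ in $(1-B(z))^{-1}$,
\[
V_n=\sum_{i\le n/d}a_iY^{i-n/d}=e^{n\Theta}R(Y)^{-1}+O(e^{-\delta n/d}).
\]
Finally, by~\eqref{eq:Theta},
\begin{align*}
(d/\sigma)R(Y)&=\sum_\bb w(\bb)|\bb|[\bb]e^{-|\bb|\Theta}
=1+A_1-2\beta A_0+O(\eta^2),\\
e^{n\Theta}&=Q_n\bigl(1-nA_0A_1+\beta nA_0^2+O(n\eta^3+n^2\eta^4)\bigr).
\end{align*}
Since $\eta^2+n\eta^3+n^2\eta^4=O(n^{-3/2})$, comparison
with~\eqref{eq:psiprime} completes the proof.
\end{proof}

\section{Proofs of Lemmas~\ref{lem:several} and~\ref{lem:access}}

\begin{proof}[Proof of Lemma~\ref{lem:several}]
The bound on $\overline Q_t'$ follows from Lemma~\ref{lem:smooth} and
$U_i/(1+tU_i)\le1/t$. The case $h=1$ follows from Lemmas~\ref{lem:smooth}
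and~\ref{lem:renewal}. Let $h\ge2$, $\ell=\ell(n)$, $J=J(n)$ and
$D=\operatorname{lcm}(d_1,\dots,d_h)$. Summing the errors for the separate
factors in norm would lose a logarithm. We avoid this by using the fact that
the correction in Lemma~\ref{lem:renewal} is a derivative.

Put $Y^{(i)}_s=(d_i/\sigma_i)Q^{(i)}_s$ if $d_i\mid s$, and $Y^{(i)}_s=0$
otherwise. Let $E$ be one of the sequences $V^{(i)}-Y^{(i)}$, and let $X$ be
any of the sequences $V^{(i')}$ or $Y^{(i')}$. For $0\le s\le n$,
Lemmas~\ref{lem:smooth} and~\ref{lem:renewal} give
\[
E_s=O\Bigl(\frac{\ell J}{1+s}\Bigr),\qquad X_s=O(1),\qquad
X_{s+D}-X_s=O\Bigl(\frac{\sqrt J}{1+s}\Bigr).
\]
Also $D\Psi_s'=\Psi_{s+D}-\Psi_s+O((1+s)^{-3/2})$. So the sum of $E_s$ over any
progression in $[0,n]$ with difference $D$ is $O(\ell\sqrt J)$. It follows that
\[
\sum_{s=0}^{n'}E_sX_{n'-s}=O(\ell J)\qquad(n'\le n).
\]
Indeed, for $s>n'/2$ we use the bound on $E_s$. For $s\le n'/2$ we sum by parts
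in each residue class modulo $D$, along which $X_{n'-s}$ has total variation
$O(\sqrt J)$. The other $h-2$ factors of $W_n$ are bounded. Hence replacing the
$V^{(i)}$ by the $Y^{(i)}$, one at a time, changes $W_n$ by $O(n^{h-2}\ell J)$.

What remains is $\prod(d_i/\sigma_i)$ times the sum of $\prod Q^{(i)}_{n_i}$
over the points of the simplex $\sum n_i=n$ with $d_i\mid n_i$. In the
coordinates $n_1,\dots,n_{h-1}$ the simplex has volume $n^{h-1}/(h-1)!$, and the
divisibility conditions define a coset of a lattice of index $d_1\cdots d_h/g$.
Compare the sum with the corresponding integral. The boundary cells contribute
$O(n^{h-2})$. The gradient of $\prod Q^{(i)}_{t_i}$ is
$O(\sqrt J\sum_i(1+t_i)^{-1})$, so the interior cells give an error
$O(n^{h-2}\ell\sqrt J)$. This proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:access}]
Let $R_t$ denote either $Q_t$ or $\tQ_t$. By accessibility, $\theta_{\{j\}}$
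and $\lambda_j$ have exact order $r^j$ for recurrent $j$. Adding a part
$j\in S$ does not change a profile whose $S$-coordinate is already $k$. A
Poisson tail bound therefore gives, for $t\ge n/32$,
\begin{equation}\label{eq:ej}
\bigl\|([j]-1)R_t\bigr\|\le e_j:=K\exp(-cnr^{\min S})\qquad(j\in S\in\sS).
\end{equation}
Put $e_j=0$ if $j$ lies in no member of $\sS$. Summing first over each $S$, we
find
\begin{equation}\label{eq:sums}
\sum_j(1+|j-\log n|)\,r^je_j=O(\omega/n),\qquad
\sum_jr^{2j}e_j=O(\omega/n^2).
\end{equation}
Use the identity $[\bc]-1=\sum_i([c_i]-1)[c_1\cdots c_{i-1}]$ once, and then
twice, together with $R_t=R_{t/2}^2$. For $t\ge n/16$ this gives
\[
\bigl\|([\bc]-1)R_t\bigr\|\le\sum_ie_{c_i},\qquad
\Bigl\|\Bigl([\bc]-1-\sum_i([c_i]-1)\Bigr)R_t\Bigr\|
\le\sum_{i<i'}e_{c_i}e_{c_{i'}}.
\]
By Lemma~\ref{lem:structure}(b) at $x=\rho$, the sum of $w(\bb)(1+|\bb|-j)$
over the blocks with a marked $j$ is $O(r^j)$. The blocks with marked parts $j$
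and $j'$ have weight $O(r^{j+j'})$, and the frames with a marked $j$ have weight
$O(r^j)$. Let $\ba$ be the random frame of the model. By~\eqref{eq:sums}, for
$t\ge n/16$,
\begin{gather}
A_0R_t,\quad \tA R_t,\quad (A_1-A_0\log n)R_t,\quad
\Ex\|([\ba]-1)R_t\|\quad\text{are all }O(\omega/n),\label{eq:first}\\
(A_0-\tA)R_t=O(\omega/n^2).\label{eq:second}
\end{gather}

The law $\sL_n$ is proportional to $\sum r^{|\ba|}[\ba]V_{n-|\ba|}$, summed
over the fitting frames with $|\ba|\le n/2$, plus an exponentially small term.
Apply Lemma~\ref{lem:renewal}. We have $Q_{n-|\ba|}=Q_n+O(|\ba|\omega/n)$
by~\eqref{eq:first}, and $\Psi'_{n-|\ba|}=\Psi_n'+O(|\ba|n^{-3/2})$. Since
$Q_n+\Psi_n'$ has total mass $1$,
\[
\sL_n=(\Ex[\ba])(Q_n+\Psi_n')+O(\omega/n+n^{-3/2}).
\]
Because $Q_n+\Psi_n'$ is $Q_{n/2}$ times a bounded element, \eqref{eq:first}
lets us drop the factor $\Ex[\ba]$. In the same way, the law $(\Ex[\ba])Q_n$ of
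the model is $Q_n+O(\omega/n)$. By~\eqref{eq:psiprime} and~\eqref{eq:first},
\[
\Psi_n'=-(\log n)(A_0+nA_0^2)Q_n+O(\omega/n).
\]

It remains to pass from $Q$ to $\tQ$. For $n/8\le t\le n$, \eqref{eq:second}
gives
\begin{equation}\label{eq:duhamel}
Q_t-\tQ_t=\int_0^t(A_0-\tA)Q_s\tQ_{t-s}\,ds=O(\omega/n),
\end{equation}
since one of $s$ and $t-s$ is at least $n/16$. For $n/4\le t\le n$ it follows
that
\[
A_0Q_t-\tA\tQ_t=(A_0-\tA)Q_t+\tA(Q_{t/2}+\tQ_{t/2})(Q_{t/2}-\tQ_{t/2})
=O(\omega/n^2).
\]
Hence $A_0^2Q_n-\tA^2\tQ_n=(A_0Q_{n/2})^2-(\tA\tQ_{n/2})^2=O(\omega/n^3)$.
Finally $\vartheta^2\tQ_n=(n\tA+n^2\tA^2)\tQ_n$, which is $O(\omega)$
by~\eqref{eq:first}. These estimates give the lemma.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of (a)]
Fix the residue of $n$ modulo the lcm of the $d_v$. This fixes $h$ and the set
of fitting frames. The decomposition into a frame and blocks gives
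\[
r^n\sum_{\bc\in\sC,\ |\bc|=n}[\bc]=\sum_\ba r^{|\ba|}[\ba]\,W^\ba_{n-|\ba|},
\]
where $W^\ba$ is formed from the roots of $\ba$. A frame without roots
contributes only if $|\ba|=n$, and a frame with roots contributes only if it
fits $n$. If it has $h'\ge1$ roots, then $\|W^\ba_s\|\le(s+1)^{h'-1}$. By
Lemma~\ref{lem:structure}(b), the frames with $|\ba|>n/2$ contribute an
exponentially small amount, and the other frames with fewer than $h$ roots
contribute $O(n^{h-2})$. By both assertions of Lemma~\ref{lem:several}, each
remaining frame contributes
\[
\frac{n^{h-1}}{(h-1)!}\cdot
\frac{d(\ba)r^{|\ba|}}{\sigma_{v_1}\cdots\sigma_{v_h}}
\Bigl([\ba]\,\overline Q^{\,\ba}_n+O\bigl((\ell J+|\ba|\sqrt J)/n\bigr)\Bigr).
\]
Sum over $\ba$ and divide by the total mass. The result is the law of the
profile of the model, plus $O(\ell J/n)$.
\end{proof}

\begin{proof}[Proof of (b)]
Take $\sS$ to be the family of all singletons, and truncate at $k+1$. Then
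$m_n(k)$, $g_n(k)$, $q_n(j)$ and $q_n$ are expectations of functions of the
profile with values in $[0,1]$, so (a) applies.

By the proof of (a), the number of compositions of $n$ has exact order
$n^{h-1}r^{-n}$. Mark a part of size at least $j$. It lies either in the frame
or in a block, and a marked block cuts one sequence of blocks into two. By
Lemma~\ref{lem:structure}(b) and $\|V_s\|\le1$, there are $O(n^hr^{j-n})$ such
marked compositions. Thus
\begin{equation}\label{eq:tail}
\Pr(M_n\ge j)=O(nr^j),
\end{equation}
and the same bound holds in the model. Now write
\begin{equation}\label{eq:indicators}
M_n=\sum_{j\ge1}1(\zeta_{[j,\infty)}>0),\qquad
D_n=\sum_{j\text{ rec.}}1(\zeta_j>0),\qquad
D_n(k)=\sum_{j\text{ rec.}}1(\zeta_j=k).
\end{equation}
The terms with $j>3\log n$ have total expectation $O(n^{-2})$. For each of the
others, (a) with $|\sS|=1$ gives the error $O(\log n/n)$. In the homogeneous
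case, the model has no part of size at least $j$ with probability exactly
$\alpha_je^{-n\tau_j}$.
\end{proof}

\begin{proof}[Proof of (c)]
We prove this with any $\lambda_j$ allowed in Lemma~\ref{lem:access} in place
of $\mu_j$. Fix $j_0$ larger than all nonrecurrent parts. The lemma with
$\sS=\{\{j_0\}\}$ gives $\Pr(\zeta_{j_0}=0)=O(n^{-3/2})$. So deleting the
nonrecurrent parts changes each of our quantities by $O(n^{-3/2})$, and we
delete them.

With $\sS$ the family of recurrent singletons, the lemma gives the bound on
$\dtv$ and the expansions of the four bounded quantities. For the other three,
apply it separately to each term of~\eqref{eq:indicators} with $j\le3\log n$.
Since $\sum_j\omega_j=O(1)$, the errors sum to $O(1/n)$, and the contributions
to $\vartheta^2F(n)$ sum to $O(1)$. The terms with $j>3\log n$ contribute
$O(n^{-2})$ to the true expectation, to $F(n)$ and to $\vartheta^2F(n)$.
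\end{proof}

\begin{proof}[Proof of (d)]
By Lemma~\ref{lem:structure}(d), we may use (c) with $\lambda_j=Cr^j$. We need
the standard identities
\begin{align*}
\sum_{j\in\Z}(tr^j)^ke^{-tr^j}&=(k-1)!\log e+P_k(t),\\
\sum_{j\ge1}(1-e^{-tr^j})-\sum_{j\le0}e^{-tr^j}
&=\log t+\gamma\log e-\tfrac12-P_0(t).
\end{align*}
The first is the Fourier expansion of its left side as a function of $\log t$.
The second follows by integrating the case $k=1$, since $\vartheta P_0=-P_1$.
Its constant is found by averaging over $0\le\log t\le1$.

Up to terms that are exponentially small together with their derivatives, the
values $F(n)$ are as follows:
\begin{align*}
\Ex M_n&:\ \sum_{j\ge1}(1-e^{-xr^j}),&
g_n(k)&:\ \sum_{j\in\Z}\frac{(yr^j)^k}{k!}e^{-xr^j},& q_n(j)&:\ G_j(y),\\
\Ex D_n&:\ \sum_{j\ge1}(1-e^{-yr^j})-\nu,&
\Ex D_n(k)&:\ \sum_{j\in\Z}\frac{(yr^j)^k}{k!}e^{-yr^j},& q_n&:\ G(y).
\end{align*}
The neglected terms come from indices that are nonpositive or nonrecurrent.
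Substitute the two identities, and use $y=(1-r)x$ and $\vartheta^2\log t=0$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:iff}, \ref{thm:sharp}
and~\ref{thm:order}}

\begin{proof}[Proof of Theorem~\ref{thm:iff}]
Assume (i). Then Theorem~\ref{thm:main}(c) applies, and each quantity equals
$F(n)+o(1)$. Put $\epsilon_j=\sup_{i\ge j}|\mu_ir^{-i}-C|$, which tends to $0$.
By~\eqref{eq:ej} and the integral formula in~\eqref{eq:duhamel}, replacing the
rates $\mu_j$ by $Cr^j$ changes $\tQ_n$ by
$O(\sum_S\epsilon_{\min S}\,\omega_{\min S})$. Treating the sums
in~\eqref{eq:indicators} termwise, we see that each $F(n)$ changes by
$O(\sum_j\epsilon_j\omega_j)=o(1)$. The evaluation in the proof of
Theorem~\ref{thm:main}(d) now gives (iii). Clearly (iii) implies (ii).

Assume (ii), and put $C'=C/(1-r)$,
\[
F(t)=\sum_{j\ge1}(1-e^{-t\tau_j}),\qquad F_0(t)=\sum_{j\ge1}(1-e^{-tC'r^j}).
\]
Since $\Ex M_n\to\infty$, Theorem~\ref{thm:main}(b) shows that all $\tau_j$ are
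positive. Dominated convergence then gives $\Ex M_n=F(n)+o(1)$. The derivatives
of $F$ and $F_0$ tend to $0$, and the admissible $n$ have bounded gaps. Hence
$F(t)-F_0(t)\to0$ as $t\to\infty$ through the reals.

The numbers $u_j=\tau_jr^{-j}$ are bounded above. At $t=r^{-j}u_j^{-1/2}$ we
have
\[
j-\tfrac12\log u_j+O(1)=F(t)
\le j+\sum_{i\ge0}\min\bigl(u_j^{1/2},Ku_j^{-1/2}r^i\bigr)
\le j+\sum_{i\ge0}\sqrt{Kr^i}.
\]
So they are also bounded away from $0$. From any sequence of integers
$N\to\infty$, choose a subsequence along which $\tau_{N+i}r^{-N}\to y_i$ for all
$i\in\Z$. The $y_i$ are nonincreasing and have exact order $r^i$. Taking
$t=sr^{-N}$ and using dominated convergence gives
\begin{equation}\label{eq:laplace}
\sum_{i\in\Z}\bigl(e^{-sC'r^i}-e^{-sy_i}\bigr)=0\qquad(s>0).
\end{equation}
Differentiate in $s$. By the uniqueness of Laplace transforms, the multisets
$\{y_i\}$ and $\{C'r^i\}$ coincide, so $y_i=C'r^{i+a}$ for some integer $a$.
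The sum in~\eqref{eq:laplace} then telescopes to $-a$, whence $a=0$. Thus
$\tau_j\sim C'r^j$. Only blocks with two or more parts of size at least $j$
contribute to $\mu_j-(\tau_j-\tau_{j+1})$. By Lemma~\ref{lem:structure}(b) this
difference is $O(r^{2j})$, and (i) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Harris's inequality~\cite{Ha} says that bounded increasing functions of
independent random variables have nonnegative covariance. So two increasing
events have nonnegative covariance in every compound Poisson multiset. Passing
from one law to another changes the covariance of two events by at most
$3\dtv$. It thus suffices to find increasing events whose covariance in the
random composition is sufficiently negative. In both (a) and (b) the class is
homogeneous, and we check that the frame of the model is negligible. We use
\begin{equation}\label{eq:leibniz}
\vartheta^2(F_1F_2)-F_1\vartheta^2F_2-F_2\vartheta^2F_1
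=2(\vartheta F_1)(\vartheta F_2).
\end{equation}

(a) Take the events $\zeta_j>0$ and $\zeta_{j+1}>0$. By
Lemma~\ref{lem:access} and~\eqref{eq:leibniz}, their covariance is
\[
-\frac{2\log n}n\,(n\mu_je^{-n\mu_j})(n\mu_{j+1}e^{-n\mu_{j+1}})+O(1/n).
\]
Both factors in parentheses are bounded away from $0$. The frame contains $j$
or $j+1$ with probability $O(1/n)$.

(b) The pairs whose sum is a power of $2$ form a block system with $d=2$, and
$\sL_n$ is proportional to its $V_n$. Let $N$ be a large power of $2$ and
$\lambda=2r^N/\sigma$. Let $n$ be an even integer nearest to $(\ln2)/\lambda$,
so that $N=\log n+O(1)$. Choose two disjoint sets, each consisting of $q=N/4-1$
integers in $(N/2,N)$, and restrict $\sS$ to these $2q$ singletons.

Each of these parts lies in exactly two pairs with sum $N$, and its partner in
them is less than $N/2$. All other pairs that meet these parts have sum at
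least $2N$. With $\tA=\lambda\sum_j([j]-1)$ we therefore have
\[
\tA=O(N/n),\qquad A_0=\tA+O(N/n^2),\qquad A_1=N\tA+O(N^2/n^2).
\]
The terms of~\eqref{eq:psiprime} containing $\beta$ are $O(N/n)$ by
Lemma~\ref{lem:smooth}. With $\tQ_t=e^{t\tA}$, Lemma~\ref{lem:renewal} gives
\[
\sL_n=\tQ_n-\frac Nn\,\vartheta^2\tQ_n+O(N/n).
\]
For each of the two sets, take the event that a majority of its elements occur
as parts. Under $\tQ_t$ these events are independent, and each has probability
$F(t)=\Pr(\mathrm{Bin}(q,1-e^{-\lambda t})>q/2)$. Since $q$ is odd and
$e^{-\lambda n}=\frac12+O(1/n)$,
\[
\vartheta F(n)\sim\frac{\ln2}2\,q\binom{q-1}{(q-1)/2}2^{1-q}\ge c\sqrt N.
\]
By~\eqref{eq:leibniz}, the covariance under $\sL_n$ is
$-(2N/n)(\vartheta F(n))^2+O(N/n)\le-cN^2/n$. A frame containing one of these
parts contains two parts with sum at least $N$. By
Lemma~\ref{lem:structure}(b), this has probability $O(Nr^N)=O(N/n)$.

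(c) This class is accessible, since the root with last part $1$ has the blocks
$j\,1$ for $j=2,4,8,\dots$. Let $N$ be a large power of $2$ and
$n=\lfloor2/\mu_N\rfloor$. Apply Lemma~\ref{lem:access} to the single set of
powers of $2$ that are at least $j$. For $N/2<j\le N$, the corresponding Poisson
mean tends to $2$. Since $\vartheta^2(1-e^{-t})=(t-t^2)e^{-t}$, the probability
$\Pr(M_n\ge j)$ exceeds its value in the model by $(2e^{-2}+o(1))\log n/n$. For
all other $j$ we have $\omega=O(n^{-1/4})$. Summing over $j\le3\log n$ and
using~\eqref{eq:tail} gives the excess $(e^{-2}+o(1))\log^2n/n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
Fix a root, and let $P$ be the largest part that it records. Let $\kappa$ be
the least multiplicity of the largest part among the blocks whose largest part
exceeds $P$. For $j>P$, let $u_jr^{\kappa j}$ be the total weight of the blocks
whose largest part is $j$ and has multiplicity $\kappa$. Raising these $\kappa$
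parts to $j+1$ preserves relative order and the times of the visits to the
root. It is therefore a bijection onto the corresponding blocks for $j+1$ that
have no part $j$. By Lemma~\ref{lem:structure}(b), $0\le u_{j+1}-u_j=O(r^j)$.
Hence $u_j=C+O(r^j)$ with $C>0$. In particular $\nu<\infty$, and
$\theta_{\{j\}}\ge cr^{\kappa j}$ for all recurrent $j$.

Let $j_0$ be the largest integer with $nr^{\kappa j_0}\ge\ln^2n$. Except with
probability $O(n^{-2})$, every recurrent $j\le j_0$ occurs at least $k$ times
in the model and has $\kappa\xi_j\ge k$. The frame has a part greater than
$j_0$ with probability $O(r^{j_0})$. The expected number of blocks with more
than $\kappa$ parts greater than $j_0$ is
\[
O(nr^{(\kappa+1)j_0})=O(n^{-1/\kappa}\log^4n).
\]
Any other block with a part greater than $j_0$ has exactly $\kappa$ such parts,
all equal to some $j$. The numbers of these blocks for the various $j>j_0$ are
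independent Poisson variables. Their means differ from $Cnr^{\kappa j}$ by
$O(nr^{(\kappa+1)j_0})$ in total. With Theorem~\ref{thm:main}(a), this proves
the bound on $\dtv$. By~\eqref{eq:tail} and~\eqref{eq:indicators}, passing to
expectations costs at most a factor $O(\log n)$. The sums are evaluated as in
the proof of Theorem~\ref{thm:main}(d), with $r^\kappa$ in place of $r$.
\end{proof}

\end{document}
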